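\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{known}{Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\QQ}{\mathcal{Q}}
\allowdisplaybreaks

\title{Extensions of seven partition identities of Kanade and Russell}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bringmann, Jennings-Shaffer, and Mahlburg established seven of the Kanade--Russell identities modulo $12$. We show that each of the seven is a special case of an identity with free parameters. Two of them are the case $d=3$ of a partition theorem modulo $4d$, which we prove by a bijection that preserves infinitely many statistics. The three identities attached to $A_9^{(2)}$ are refined by two statistics, and are the case $g=1$ of a family of weighted partition identities for level $2$ characters of $A^{(2)}_{12g^2-3}$. The last two extend to bilateral summations with a free complex parameter.
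\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

The Rogers--Ramanujan identities
\begin{equation}\label{E:RR}
\sum_{n\ge0}\frac{q^{n^2+\nu n}}{(q;q)_n}=\frac{1}{\left(q^{1+\nu},q^{4-\nu};q^5\right)_\infty}\qquad(\nu\in\{0,1\})
\end{equation}
equate partitions that satisfy a gap condition with partitions whose parts lie in prescribed residue classes. Throughout, $0<|q|<1$ and
\[
(x;q)_n:=\prod_{i=0}^{n-1}\left(1-xq^i\right),\qquad (x_1,\dots,x_m;q)_n:=\prod_{i=1}^m(x_i;q)_n,\qquad \theta(x;q):=(x,q/x;q)_\infty .
\]
Identities of this kind are usually found one at a time, and are only later recognized as cases of something larger. Gordon \cite{Gordon} and Andrews \cite{Andrews} extended \eqref{E:RR} to every odd modulus. Alladi, Andrews, and Gordon \cite{AAG} introduced free parameters into Capparelli's identity. Schlosser \cite{Schlosser} gave bilateral series that reduce to \eqref{E:RR} at one value of a parameter. In this article we give extensions of these three kinds for identities conjectured by Kanade and Russell \cite{KR15,KR19}.

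We use the numbering of \cite{BJM}. With $N:=i+2j+3k$, let
\begin{align*}
H_\ell(x)&:=\sum_{i,j,k\ge0}\frac{(-1)^kq^{N(N-1)+3k^2+A_\ell}\,x^N}{(q;q)_i(q^4;q^4)_j(q^6;q^6)_k}&&(\ell\in\{1,2,3,6,7\}),\\
H_\ell(x)&:=\sum_{i,j,k\ge0}\frac{q^{\binom N2+j^2+A_\ell}\,x^N}{(q;q)_i(q^2;q^2)_j(q^3;q^3)_k}&&(\ell\in\{10,11\}),
\end{align*}
where
\begin{gather*}
A_1:=i+6j+6k,\qquad A_2:=2i+2j+6k,\qquad A_3:=4i+6j+12k,\\
A_6:=i,\qquad A_7:=2i+4j+6k,\qquad A_{10}:=i+2j+4k,\qquad A_{11}:=2i+4j+5k.
\end{gather*}

\begin{known}[Bringmann, Jennings-Shaffer, and Mahlburg {\cite[Theorem 1.1]{BJM}}]
For these seven values of $\ell$ we have $H_\ell(1)=P_\ell$, where
\begin{gather*}
P_1:=\frac1{(q,q^4,q^6,q^8,q^{11};q^{12})_\infty},\qquad
P_2:=\frac{(q^6;q^{12})_\infty}{(q^2,q^3,q^4;q^6)_\infty},\qquad
P_3:=\frac1{(q^4,q^5,q^6,q^7,q^8;q^{12})_\infty},\\
P_6:=\frac{(q^3;q^{12})_\infty}{(q,q^2;q^4)_\infty},\qquad
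P_7:=\frac{(q^9;q^{12})_\infty}{(q^2,q^3;q^4)_\infty},\\
P_{10}:=\frac1{(q;q^3)_\infty(q^3,q^6,q^{11};q^{12})_\infty},\qquad
P_{11}:=\frac1{(q^2;q^3)_\infty(q^3,q^6,q^7;q^{12})_\infty}.
\end{gather*}
\end{known}

The other conjectures of Kanade and Russell have since been settled. Rosengren \cite{Rosengren} reproved the first five identities above and evaluated the four series $H_4$, $H_5$, $H_8$, $H_9$ left open in \cite{BJM}. Wang \cite{Wang1} proved the last six identities modulo $12$, and those modulo $9$ were proved by Mizuno \cite{Mizuno} (the symmetric ones) and Xia \cite{Xia} (all five). Ito \cite{Ito} realized the partitions behind $H_1$, $H_2$, $H_3$ as bases of vacuum spaces for $A_9^{(2)}$. The closest earlier generalization is a family of multisum identities for $A^{(2)}_{6n+3}$, conjectured by Takigiku and Tsuchioka \cite{TT} and proved by Wang \cite{Wang2}, whose first case gives the products $P_2$ and $P_3$.

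Our results strengthen all seven cases of the theorem. We write partitions in increasing order, $\lambda=(\lambda_1\le\lambda_2\le\cdots)$, with sum $|\lambda|$ and $\#\lambda$ parts. A \emph{chain} of $\lambda$ is a maximal string of successive parts, all odd, in which neighbors differ by at most $2$. Its length is its number of parts, and $c_m(\lambda)$ is the number of chains of length $m$.

We start with $H_6$ and $H_7$. Let $\D_1$ be the set of partitions such that
\begin{itemize}
\item[(D1)] no two parts differ by exactly $1$;
\item[(D2)] if $\lambda_i$ is even, then $\lambda_i-\lambda_j\ge2(i-j)$ for all $j<i$.
\end{itemize}
Let $\D_3$ consist of those $\lambda\in\D_1$ in which $1$ is not a part.

\begin{theorem}\label{T:chains}
Let $\delta\in\{1,3\}$. There is an explicit size-preserving bijection from $\D_\delta$ to the set of partitions whose even parts are distinct and whose odd parts are congruent to $\delta$ modulo $4$. It takes the lengths of the chains to the multiplicities of the odd parts. Thus, for indeterminates $e_1,e_2,\dots$,
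\begin{equation}\label{E:chains}
\sum_{\lambda\in\D_\delta}q^{|\lambda|}\prod_{m\ge1}e_m^{c_m(\lambda)}
=\left(-q^2;q^2\right)_\infty\prod_{n\ge0}\Bigg(1+\sum_{m\ge1}e_mq^{m(4n+\delta)}\Bigg).
\end{equation}
In particular, for every $d\ge2$, the partitions in $\D_\delta$ whose chains all have length less than $d$ are generated by
\begin{equation}\label{E:mod4d}
\frac{\left(q^{d\delta};q^{4d}\right)_\infty}{\left(q^2,q^\delta;q^4\right)_\infty}.
\end{equation}
\end{theorem}

For $d=2$ the last statement is the pair of little G\"ollnitz identities \cite{Gollnitz}. For $d=3$ it is the pair $H_6(1)=P_6$ and $H_7(1)=P_7$, which are Identities 5 and 5a of \cite{KR19} (see Section \ref{S:d=3}). We know of no earlier bijective proof of these two identities.

Next we consider $H_1$, $H_2$, and $H_3$. Let $\K$ be the set of partitions in which no two parts differ by exactly $1$, no odd part repeats, and $\lambda_i=\lambda_{i+1}$ implies $\lambda_i-\lambda_{i-1}\ge4$ and $\lambda_{i+2}-\lambda_i\ge4$ whenever these parts exist. The sets of Kanade and Russell are
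\begin{gather*}
\K_1:=\{\lambda\in\K:\ 2\text{ is not repeated}\},\qquad \K_2:=\{\lambda\in\K:\ \text{all parts are at least }2\},\\
\K_3:=\{\lambda\in\K:\ \text{all parts are at least }4\}.
\end{gather*}
Let $r(\lambda)$ be the number of chains of odd length, and let $w(\lambda)$ be the number of parts, counted with multiplicity, that are odd or repeated. Set
\[
G_\ell(s,t):=\sum_{\lambda\in\K_\ell}s^{w(\lambda)}t^{r(\lambda)}q^{|\lambda|},
\]
so that $G_\ell(1,1)=H_\ell(1)$.

\begin{theorem}\label{T:refined}
Let $t=y+y^{-1}$ and $\Pi(y):=(-q^2;q^2)_\infty(-syq,-sq^3/y;q^4)_\infty$. Then
\begin{gather*}
G_1(s,t)=\frac{y\Pi(y)-y^{-1}\Pi(y^{-1})}{y-y^{-1}},\qquad
G_2(s,t)=\frac{y\Pi(y^{-1})-y^{-1}\Pi(y)}{y-y^{-1}},\\
G_3(s,t)=\frac{\Pi(y)-\Pi(y^{-1})}{sq\,(y-y^{-1})}.
\end{gather*}
\end{theorem}

This refinement leads to an infinite family of products. For $g\ge1$, let $W_g(r)$ be the number of sequences $h_0,h_1,\dots,h_r$ in $\{1,2,\dots,3g-1\}$ with $h_0=1$, $|h_i-h_{i-1}|=1$, and $h_r\in\{g,2g\}$. Thus $W_g(r(\lambda))$ counts the labelings of the chains of odd length by such heights $h_1,\dots,h_r$. We denote the quintuple product by
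\[
\QQ(x;q):=(-x,-q/x,q;q)_\infty\left(qx^2,q/x^2;q^2\right)_\infty .
\]

\begin{theorem}\label{T:family}
For $g\ge1$ and $\ell\in\{1,2,3\}$ we have
\[
\sum_{\lambda\in\K_\ell}W_g(r(\lambda))\,q^{|\lambda|}
=q^{(g-1)(2g+2\ell-5)}\,\frac{\QQ\big(q^{g(6g+2\ell-7)};q^{12g^2}\big)}{(q^2;q^2)_\infty}.
\]
\end{theorem}

Since $W_1(r)=1$ for all $r$, the case $g=1$ reads $H_\ell(1)=P_\ell$. For every $g$, the quotient on the right is the principal character of a level $2$ standard module of $A^{(2)}_{12g^2-3}$; see \cite{TT,Wang2} for these characters and for multisum expansions of them.

Finally we turn to $H_{10}$ and $H_{11}$, which are $I_5$ and $I_6$ of \cite{KR15}. For $\ell\in\{10,11\}$ and $a\neq0$, we let $j$ run over all integers and define
\begin{equation}\label{E:Hhat}
\widehat H_\ell(a):=\sum_{\substack{i,k\ge0\\ j\in\Z}}
\frac{q^{\binom N2+j^2+A_\ell}\,a^{N+j}}{(q;q)_i(q^3;q^3)_k}\cdot\frac{\left(aq^{2j+2};q^2\right)_\infty}{(q^2;q^2)_\infty}.
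\end{equation}
At $a=1$ the terms with $j<0$ vanish, and $\widehat H_\ell(1)=H_\ell(1)$.

\begin{theorem}\label{T:bilateral}
Let $E:=(q;q^2)_\infty/\big(\theta(-q;q^6)\theta(q^2;q^6)\big)$. For every complex $a\ne0$, the series \eqref{E:Hhat} converge absolutely, and
\begin{align*}
\widehat H_{10}(a)&=EP_{10}\left(\frac{\theta(-a^3q^4;q^6)}{\theta(q^3;q^{12})}+aq\,\frac{\theta(-a^3q^6;q^6)}{\theta(q^5;q^{12})}\right),\\
\widehat H_{11}(a)&=EP_{11}\left(\frac{\theta(-a^3q^6;q^6)}{\theta(q;q^{12})}-aq^2\,\frac{\theta(-a^3q^8;q^6)}{\theta(q^3;q^{12})}\right).
\end{align*}
\end{theorem}

At $a=1$ the right-hand sides collapse to $P_{10}$ and $P_{11}$ (see Section \ref{S:a=1}). At $a=-1$ one of the two terms vanishes, and we obtain the sum-product identities
\[
\sum_{\substack{i,k\ge0\\ j\in\Z}}\frac{(-1)^{i+j+k}q^{\binom N2+j^2+A_\ell}}{(q;q)_i(-q^2;q^2)_j(q^3;q^3)_k}
=(-1)^\ell\frac{(q^2;q^2)_\infty(q,q^5;q^6)_\infty}{(-q^2;q^2)_\infty(-q,-q^5;q^6)_\infty}\,P_\ell\qquad(\ell\in\{10,11\}),
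\]
where $(x;q)_j:=(x;q)_\infty/(xq^j;q)_\infty$ for negative $j$.

\begin{remark}
Several ingredients of the proofs are borrowed. The removal of staircases is used as in \cite{KR19}. The bijection of Theorem \ref{T:chains} is modeled on the insertion algorithms of Bressoud \cite{Bressoud} and of Alladi and Gordon \cite{AG} (see also \cite{AAG}). The new point is that we insert into sequences that are not monotone, which is what produces (D2). The analytic identity \eqref{E:key} behind Theorem \ref{T:refined} is equivalent to Rosengren's integral form of the Bailey--Daum sum \cite[Section 5]{Rosengren}, so the new content of that theorem is combinatorial. A statistic similar to $r(\lambda)$, for strict partitions, was studied by Fu and Li \cite{FL}. Theorem \ref{T:bilateral} starts from two recurrences of \cite{BJM}, which we continue analytically in the manner of Ismail \cite{Ismail}.
\end{remark}

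Section \ref{S:Prel} collects the tools that we need. We prove Theorem \ref{T:chains} in Section \ref{S:H67}, Theorems \ref{T:refined} and \ref{T:family} in Section \ref{S:H123}, and Theorem \ref{T:bilateral} in Section \ref{S:H1011}. Section \ref{S:Conc} describes what remains open.

\section{Preliminary Results}\label{S:Prel}

\subsection{$q$-series identities}
From \cite[(II.1), (II.2), (II.28), (II.9), (III.4)]{GR} we take Euler's identities and Jacobi's triple product,
\begin{gather}
\sum_{n\ge0}\frac{x^n}{(q;q)_n}=\frac1{(x;q)_\infty},\qquad \sum_{n\ge0}\frac{q^{\binom n2}x^n}{(q;q)_n}=(-x;q)_\infty,\label{E:euler}\\
\sum_{n\in\Z}q^{\binom n2}x^n=(q;q)_\infty\theta(-x;q),\label{E:jtp}
\end{gather}
the Bailey--Daum sum
\begin{equation}\label{E:BD}
{}_2\phi_1\left[\begin{matrix}\alpha,\beta\\ \alpha q/\beta\end{matrix};q,-\frac q\beta\right]
=\frac{(-q;q)_\infty(\alpha q,\alpha q^2/\beta^2;q^2)_\infty}{(-q/\beta,\alpha q/\beta;q)_\infty},
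\end{equation}
and Jackson's transformation, in the form
\begin{equation}\label{E:jackson}
(x;q)_\infty\,{}_2\phi_1\left[\begin{matrix}\alpha,\beta\\ \gamma\end{matrix};q,x\right]
=\sum_{n\ge0}\frac{(\alpha,\gamma/\beta;q)_n}{(q,\gamma;q)_n}q^{\binom n2}(-\beta x)^n\left(\alpha xq^n;q\right)_\infty .
\end{equation}
Here ${}_2\phi_1$ denotes the series $\sum_{n\ge0}(\alpha,\beta;q)_nx^n/(q,\gamma;q)_n$. We also use the quintuple product identity
\begin{equation}\label{E:quint}
\QQ(x;q)=\sum_{n\in\Z}(-1)^nq^{\frac{n(3n-1)}2}\left(x^{3n}+x^{1-3n}\right)
\end{equation}
and the following two relations \cite[Chapter 16, Entry 29]{Berndt}:
\begin{equation}\label{E:entry29}
\begin{aligned}
\theta(-x;q)\theta(y;q)+\theta(x;q)\theta(-y;q)&=\theta(-1;q)\,\theta(xy;q^2)\,\theta(qy/x;q^2),\\
\theta(-x;q)\theta(y;q)-\theta(x;q)\theta(-y;q)&=x\,\theta(-1;q)\,\theta(y/x;q^2)\,\theta(qxy;q^2).
\end{aligned}
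\end{equation}

The next statement links two standard generating functions for the Al-Salam--Chihara polynomials.

\begin{proposition}\label{P:borel}
Define $f_m$ by writing the left-hand side of \eqref{E:jackson} as $\sum_{m\ge0}f_m\,q^{\binom m2}(-x)^m$. If $|\alpha T|<1$ and $|\beta T|<1$, then
\[
\sum_{m\ge0}f_mT^m=\frac1{(\alpha T;q)_\infty}\,{}_2\phi_1\left[\begin{matrix}\alpha,\gamma/\beta\\ \gamma\end{matrix};q,\beta T\right],
\]
and the series converges absolutely.
\end{proposition}

\begin{proof}
Expand $(\alpha xq^n;q)_\infty$ in \eqref{E:jackson} by \eqref{E:euler}. Since $\binom n2+nh+\binom h2=\binom{n+h}2$, we get
\[
f_m=\sum_{n+h=m}\frac{(\alpha,\gamma/\beta;q)_n\beta^n}{(q,\gamma;q)_n}\cdot\frac{\alpha^h}{(q;q)_h}.
\]
Hence $\sum f_mT^m$ is the Cauchy product of two absolutely convergent series, and these are the two stated factors.
\end{proof}

\subsection{Staircases}
The \emph{jagged sequence} of a partition $\lambda$ with $N$ parts is given by $\mu_i:=\lambda_i-2(i-1)$. Its entries sum to $|\lambda|-N(N-1)$. On formal power series in $z$ and $q$, the staircase is restored by the linear map
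\[
\LL:\ z^N\mapsto q^{N(N-1)}.
\]
The definition and \eqref{E:euler} give
\begin{equation}\label{E:Lrules}
\LL\big[zf(z)\big]=\LL\big[f(q^2z)\big],\qquad
\LL\left[\frac{z^n}{(xq^2z;q^2)_\infty}\right]=q^{n(n-1)}\left(-xq^{2n+2};q^2\right)_\infty .
\end{equation}
Likewise, if $\ell\in\{1,2,3,6,7\}$ and $A_\ell=Ai+Bj+Ck$, then
\begin{equation}\label{E:HL}
H_\ell(x)=\LL\left[\frac{(q^{C+3}x^3z^3;q^6)_\infty}{(q^Axz;q)_\infty(q^Bx^2z^2;q^4)_\infty}\right].
\end{equation}
All series in Sections \ref{S:H67} and \ref{S:H123} are formal.

\subsection{Recurrences for $H_{10}$ and $H_{11}$}
For $\nu\in\{0,1\}$ and $M\ge0$, let
\[
u_M:=\sum_{k=0}^M\frac{q^{\frac{3k(k+1)}2-\nu k}}{(-q^{1+\nu};q)_{2M+k}(q^2;q^2)_{M-k}(q^3;q^3)_k}.
\]
These are the sequences $j_{10,M}$ (for $\nu=0$) and $j_{11,M}$ (for $\nu=1$) of \cite[Sections 4.9 and 4.10]{BJM}. It is proved there that, for $M\ge2$,
\begin{equation}\label{E:BJMrec}
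\left(1-q^{6M}\right)\left(1-q^{6M+4\nu-2}\right)u_M=\left(1+q^2-q^{6M+2\nu-5}-q^{6M+2\nu-1}\right)u_{M-1}-q^2u_{M-2}.
\end{equation}
This is the only result of \cite{BJM} on which our proofs depend.

\section{Proofs for $H_6$ and $H_7$}\label{S:H67}

\subsection{The bijection}

\begin{proof}[Proof of Theorem \ref{T:chains}]
The bijection has two steps. The first removes the even parts, and the second moves the odd parts into one residue class modulo $4$.

\smallskip\noindent\emph{Step 1.} A finite integer sequence $\mu$ is the jagged sequence of some $\lambda\in\D_1$ if and only if
\begin{itemize}
\item[(a)] $\mu_1\ge1$;
\item[(b)] each difference $\mu_{i+1}-\mu_i$ is at least $-2$ and is not $-1$;
\item[(c)] each even entry is at least as large as every earlier entry.
\end{itemize}
Let $o_1,\dots,o_n$ be the odd entries and $v_1,\dots,v_p$ the even entries, both read from left to right. By (b), an odd entry that directly follows an even entry exceeds it. By (c), it then exceeds all earlier entries. Together with (a), this gives
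\begin{equation}\label{E:ov}
o_1\ge1,\qquad o_{i+1}\ge o_i-2,\qquad 2\le v_1\le\dots\le v_p,
\end{equation}
and also
\begin{equation}\label{E:between}
o_{i+1}>o_i\quad\text{if an even entry stands between $o_i$ and $o_{i+1}$.}
\end{equation}
Moreover, if $v$ is an even entry, then all odd entries before it are smaller than $v$, and the next odd entry, if there is one, is larger than $v$. So $\mu$ is recovered from its odd and even entries by the following rule.
\begin{quote}
Place each $v_j$ in the gap just before the first $o_i$ that exceeds it, or at the end if there is no such $o_i$. Arrange the even entries within each gap in increasing order.
\end{quote}

Conversely, take any odd integers $o_i$ and even integers $v_j$ that satisfy \eqref{E:ov}, and apply the rule. Then (a) is clear. The chosen gap moves weakly to the right as $v_j$ grows, and the odd entries before $v_j$ are smaller than $v_j$, so (c) holds. Every difference that involves an even entry is nonnegative, and every other difference is even and at least $-2$, so (b) holds.

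Now set
\[
\alpha_i:=o_i+2(i-1)\quad(1\le i\le n),\qquad \beta_j:=v_j+2(n+j-1)\quad(1\le j\le p).
\]
Conditions \eqref{E:ov} say exactly that $\alpha$ is a partition into $n$ odd parts and that $\beta$ is a partition into distinct even parts larger than $2n$. Thus $\lambda\mapsto(\alpha,\beta)$ is a bijection from $\D_1$ to the set of such pairs. The same staircase was removed and restored, so
\[
|\lambda|=|\alpha|+|\beta|,\qquad \#\lambda=\#\alpha+\#\beta .
\]
By the rule, $\lambda_1=1$ if and only if $\alpha_1=1$. Hence $\D_\delta$ corresponds to the pairs in which all parts of $\alpha$ are at least $\delta$.

The parts $\alpha_i$ and $\alpha_{i+1}$ lie in one chain if and only if $o_{i+1}\le o_i$. By \eqref{E:between}, this holds if and only if the corresponding odd parts of $\lambda$ are successive and differ by at most $2$. Therefore $\lambda$ and $\alpha$ have the same chain lengths.

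\smallskip\noindent\emph{Step 2.} Put $\alpha_0:=\delta$, and write $\alpha_i-\alpha_{i-1}=4m_i+2\varepsilon_i$ with $m_i\ge0$ and $\varepsilon_i\in\{0,1\}$. Let $\gamma$ have the parts $\gamma_i:=\delta+4(m_1+\dots+m_i)$ for $1\le i\le n$. Let $\beta'$ have the parts $2(n-i+1)$ for those $i$ with $\varepsilon_i=1$. Then $|\alpha|=|\gamma|+|\beta'|$. The map $\alpha\mapsto(\gamma,\beta')$ is a bijection onto the pairs in which $\gamma$ has $n$ parts, all congruent to $\delta$ modulo $4$, and $\beta'$ has distinct even parts that are at most $2n$. For $i\ge2$ we have $\alpha_i-\alpha_{i-1}\le2$ if and only if $\gamma_i=\gamma_{i-1}$. So the chain lengths of $\alpha$ are the multiplicities in $\gamma$.

\smallskip
We map $\lambda$ to the union of $\gamma$, $\beta'$, and $\beta$. This union determines $n$ as its number of odd parts, and hence determines $\gamma$, $\beta'$, and $\beta$. This is the required bijection, and \eqref{E:chains} follows. Taking $e_m=1$ for $m<d$ and $e_m=0$ for $m\ge d$ gives \eqref{E:mod4d}.
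\end{proof}

For example, $\lambda=(1,1,6,9,11,11,16)$ has chains of lengths $2$ and $3$, and its jagged sequence is $(1,-1,2,3,3,1,4)$. Step 1 gives $\alpha=(1,1,7,9,9)$ and $\beta=(12,16)$. With $\delta=1$, Step 2 gives $\gamma=(1,1,5,5,5)$ and $\beta'=(4,6)$. The image of $\lambda$ is $(1,1,4,5,5,5,6,12,16)$.

\subsection{The case $d=3$}\label{S:d=3}
The conditions of Identity 5 in \cite[Section 4.2.2]{KR19} amount to the following: (D1) holds, even parts are distinct, chains have length at most $2$, and there are no successive parts $m,m,m+3$ with $m$ odd. The second and fourth conditions follow from (D2). Conversely, assume all four. Then $\mu_{i+1}<\mu_i$ happens only when $\lambda_i=\lambda_{i+1}$ is odd. In that case $\lambda_{i+2}\ge\lambda_i+4$ if this part exists, and so $\mu_{i+2}\ge\mu_i$. Hence every entry of $\mu$, except those coming from the second copy of an odd part, is at least as large as all earlier entries. This gives (D2). So for $d=3$ our partitions are exactly those of Kanade and Russell.

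We next recover the triple sums, keeping $e_1$ and $e_2$ free. Set
\[
F(z):=\frac{\prod_{n\ge0}\left(1+e_1zq^{2n+1}+e_2z^2q^{4n+2}\right)}{(q^2z;q^2)_\infty(e_2z^2;q^4)_\infty}.
\]

\begin{proposition}\label{P:key}
The sum of $e_1^{c_1(\lambda)}e_2^{c_2(\lambda)}x^{\#\lambda}q^{|\lambda|}$ over all $\lambda\in\D_1$ whose chains have length at most $2$ equals $\LL[F(xz)]$. For $\D_3$ the same holds with $(e_1,e_2)$ replaced by $(e_1q^2,e_2q^4)$ in $F$. In particular,
\begin{equation}\label{E:key}
\LL[F(z)]=\left(-q^2;q^2\right)_\infty\prod_{n\ge0}\left(1+e_1q^{4n+1}+e_2q^{8n+2}\right).
\end{equation}
\end{proposition}

\begin{proof}
Write $\prod_{n\ge0}(1+e_1xq^{4n+1}+e_2x^2q^{8n+2})=:\sum_{n\ge0}b_nx^n$. Summing over $\gamma$, $\beta'$, and $\beta$ in the bijection, the generating function for $\D_1$ is
\begin{equation}\label{E:gfparts}
\sum_{n\ge0}b_nx^n\left(-q^2;q^2\right)_n\left(-xq^{2n+2};q^2\right)_\infty .
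\end{equation}
Passing to $\D_3$ only raises each part of $\gamma$ by $2$, which is the stated substitution. Splitting off the first factor of the product gives
\[
\left(1-q^{4n}\right)b_n=e_1q^{4n-3}b_{n-1}+e_2q^{4n-6}b_{n-2}.
\]
For $a_n:=q^{-n(n-1)}(-q^2;q^2)_nb_n$, with $a_{-1}:=0$, this becomes
\[
\left(1-q^{2n}\right)a_n=e_1q^{2n-1}a_{n-1}+e_2\left(1+q^{2n-2}\right)a_{n-2}\qquad(n\ge1).
\]
Thus $R(z):=\sum_{n\ge0}a_nz^n$ satisfies $R(0)=1$ and
\[
\left(1-e_2z^2\right)R(z)=\left(1+e_1qz+e_2q^2z^2\right)R\left(q^2z\right).
\]
Iterating, we find that $F(z)=R(z)/(q^2z;q^2)_\infty$. By \eqref{E:Lrules}, $\LL[F(xz)]$ is then equal to \eqref{E:gfparts}. Setting $x=1$ gives \eqref{E:key}.
\end{proof}

For $(e_1,e_2)=(1,1)$ and $(e_1,e_2)=(q^2,q^4)$, the product $F(z)$ equals
\[
\frac{(q^3z^3;q^6)_\infty}{(qz;q)_\infty(z^2;q^4)_\infty}\qquad\text{and}\qquad\frac{(q^9z^3;q^6)_\infty}{(q^2z;q)_\infty(q^4z^2;q^4)_\infty},
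\]
respectively. By \eqref{E:HL}, the partitions in the case $d=3$ of Theorem \ref{T:chains} are generated by $H_6(x)$ and $H_7(x)$.

\section{Proofs for $H_1$, $H_2$, and $H_3$}\label{S:H123}

\subsection{The refinement}

\begin{proof}[Proof of Theorem \ref{T:refined}]
We split $\lambda\in\K$ into blocks. A block is either a \emph{single}, meaning an unrepeated part, or a \emph{pair} of equal even parts. The conditions defining $\K$ say that neighboring blocks differ by at least $2$ if both are singles, and by at least $4$ otherwise.

In the jagged sequence a single becomes one entry $n$, and a pair becomes two entries $n+1,n-1$ with $n$ odd. In both cases we call $n$ the \emph{level} of the block. Suppose that a block of level $n$ is followed by one of level $n'$, and that $p$ of these two blocks are pairs. Then their parts in $\lambda$ differ by $n'-n+2+p$. The conditions therefore become $n'\ge n$ for $p\in\{0,2\}$, and $n'>n$ for $p=1$. It follows that $\K$ corresponds to the sequences of blocks whose levels are positive and weakly increasing, and in which no level holds both singles and pairs. The chains of $\lambda$ are the groups of singles that share an odd level.

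We weight each entry $\mu_i$ by $zq^{\mu_i}$ and include the weights $s$ and $t$. An even level $n$ contributes $1/(1-zq^n)$. An odd level $n$ is empty, or holds singles, or holds pairs. With $\zeta:=szq^n$, it contributes
\[
1+\frac{t\zeta+\zeta^2}{1-\zeta^2}+\frac{\zeta^2}{1-\zeta^2}=\frac{(1+y\zeta)(1+\zeta/y)}{1-\zeta^2}.
\]
For $\K_1$ there are no pairs at level $1$, so this level contributes $(1+t\zeta)/(1-\zeta^2)$. For $\K_2$ there are no singles at level $1$, so it contributes $1/(1-\zeta^2)$. Finally, $\K_3$ arises from $\K_2$ by adding $2$ to every part. Setting
\[
\Phi(z):=\frac{(-syq^3z,-sq^3z/y;q^2)_\infty}{(q^2z;q^2)_\infty(s^2q^2z^2;q^4)_\infty},
\]
we conclude that
\begin{equation}\label{E:GL}
G_1=\LL[(1+stqz)\Phi(z)],\qquad G_2=\LL[\Phi(z)],\qquad G_3=\LL[\Phi(q^2z)]=\LL[z\Phi(z)].
\end{equation}
For $s=t=1$, a comparison with \eqref{E:HL} confirms that $G_\ell(1,1)=H_\ell(1)$.

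Now choose $e_1=s(y+q^2/y)$ and $e_2=s^2q^2$ in \eqref{E:key}. Then $F(z)=(1+syqz)\Phi(z)$, and the right-hand side of \eqref{E:key} is $\Pi(y)$. By \eqref{E:GL}, this says that
\[
G_2+syq\,G_3=\Pi(y).
\]
The $G_\ell$ are unchanged by $y\mapsto y^{-1}$, so also $G_2+sy^{-1}qG_3=\Pi(y^{-1})$. Solving these two equations gives the formulas for $G_2$ and $G_3$. The formula for $G_1$ follows from $G_1=G_2+stqG_3$.
\end{proof}

\subsection{The infinite family}

\begin{proof}[Proof of Theorem \ref{T:family}]
For $m\in\Z$, let $\chi_m:=(y^m-y^{-m})/(y-y^{-1})$. These are polynomials in $t$ that satisfy
\[
\chi_1=1,\qquad\chi_{-m}=-\chi_m,\qquad t\chi_m=\chi_{m-1}+\chi_{m+1},
\]
and $\chi_1,\chi_2,\dots$ is a basis of $\Z[t]$. For $s=1$, \eqref{E:jtp} gives $\Pi(y)=\sum_{n\in\Z}y^nq^{2n^2-n}/(q^2;q^2)_\infty$. We insert this into Theorem \ref{T:refined}, and put $m=n+1$, $m=1-n$, and $m=n$ in the three cases. The result is
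\begin{equation}\label{E:cheb}
G_\ell(1,t)=\frac1{(q^2;q^2)_\infty}\sum_{m\in\Z}\chi_m\,q^{(m-1)(2m+2\ell-5)}.
\end{equation}

Define $\varepsilon(m)$ to be $1$ if $m\equiv g,2g\pmod{6g}$, to be $-1$ if $m\equiv-g,-2g\pmod{6g}$, and to be $0$ otherwise. Since $\varepsilon$ is odd, there is a linear functional $\Lambda$ on $\Z[t]$ with $\Lambda(\chi_m)=\varepsilon(m)$ for all $m\in\Z$. We claim that $\Lambda(t^r)=W_g(r)$. Indeed, $V_r(h):=\Lambda(t^r\chi_h)$ satisfies
\[
V_0(h)=\varepsilon(h),\qquad V_{r+1}(h)=V_r(h-1)+V_r(h+1).
\]
By induction $V_r$ is odd and has period $6g$, so $V_r(0)=V_r(3g)=0$. A second induction shows that for $0<h<3g$, the number $V_r(h)$ counts the walks with $r$ steps $\pm1$ that start at $h$, stay strictly between $0$ and $3g$, and end at $g$ or $2g$. The case $h=1$ is the claim.

We apply $\Lambda$ to each coefficient in \eqref{E:cheb}. The left-hand side becomes the sum in the theorem. On the right only $m=g(1+3n)$ and $m=g(2-3n)$ with $n\in\Z$ remain, and both have $\varepsilon(m)=(-1)^n$. Put $p:=q^{12g^2}$ and $x:=q^{g(6g+2\ell-7)}$. For these two values of $m$, the power $q^{(m-1)(2m+2\ell-5)}$ equals $q^{(g-1)(2g+2\ell-5)}$ times
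\[
p^{\frac{n(3n-1)}2}x^{3n}\qquad\text{and}\qquad p^{\frac{n(3n-1)}2}x^{1-3n},
\]
respectively. The theorem now follows from \eqref{E:quint}.
\end{proof}

\begin{remark}
The value $t=0$ in \eqref{E:cheb} also gives products, by \eqref{E:jtp}. The partitions in $\K_1$ whose chains all have even length are generated by $(q^6,q^{10},q^{16};q^{16})_\infty/(q^2;q^2)_\infty$, and those in $\K_3$ by $(q^2,q^{14},q^{16};q^{16})_\infty/(q^2;q^2)_\infty$.
\end{remark}

\section{Proofs for $H_{10}$ and $H_{11}$}\label{S:H1011}

In this section we prove Theorem \ref{T:bilateral}. We treat both series together by writing $\ell=10+\nu$ with $\nu\in\{0,1\}$.

\subsection{Convergence and reduction to a single sum}
The terms of \eqref{E:Hhat} with $j\ge0$ are clearly absolutely summable. For $j<0$ we have
\[
\left(aq^{2j+2};q^2\right)_\infty=(-a)^{-j}q^{-j^2-j}\left(1/a;q^2\right)_{-j}\left(aq^2;q^2\right)_\infty,
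\]
so the summand is $O\big(|a|^N|q|^{\binom N2+A_\ell-j}\big)$. Now
\[
A_{10}-j=\tfrac12(N+i+5k),\qquad A_{11}-j=\tfrac12(3N+i+k).
\]
These bounds are summable over $N\in\Z$ and $i,k\ge0$, and so \eqref{E:Hhat} converges absolutely.

Put $M:=j+k$. Then $N+j=i+3M$ and
\[
\binom N2+j^2+A_\ell=\binom i2+i(2M+k+1+\nu)+3M^2+(1+2\nu)M+\frac{3k(k+1)}2-\nu k .
\]
Summing over $i$ with \eqref{E:euler}, we obtain
\begin{equation}\label{E:Hphi}
\left(q^2;q^2\right)_\infty\widehat H_\ell(a)=\sum_{M\in\Z}a^{3M}q^{3M^2+(1+2\nu)M}\varphi\left(aq^{2M}\right),
\end{equation}
where
\[
\varphi(y):=\sum_{k\ge0}\frac{q^{\frac{3k(k+1)}2-\nu k}}{(q^3;q^3)_k}\left(-yq^{k+1+\nu};q\right)_\infty\left(yq^{2-2k};q^2\right)_\infty=:\sum_{n\ge0}\varphi_ny^n .
\]
The function $\varphi$ is entire, because
\[
\left|\left(yq^{2-2k};q^2\right)_\infty\right|\le(1+|y|)^k|q|^{-k(k-1)}\left(-|y|;|q|^2\right)_\infty .
\]
By \eqref{E:euler}, its first two coefficients are $\varphi_0=(-q^{3-\nu};q^3)_\infty$ and
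\begin{equation}\label{E:phi1}
\varphi_1=\frac{q^{1+\nu}(-q^{4-\nu};q^3)_\infty}{1-q}-\frac{q^2(-q^{1-\nu};q^3)_\infty}{1-q^2}
=\frac1{1+q}\begin{cases}q(-q;q^3)_\infty&\text{if }\nu=0,\\ -q^2(-q^3;q^3)_\infty&\text{if }\nu=1.\end{cases}
\end{equation}

\subsection{A cubic transformation}

\begin{proposition}\label{P:cubic}
For $r\in\{0,1\}$, let $\kappa_r:=1+2\nu+2r$. If $|yq^2|<1$, then
\[
\varphi(y)=\left(y^3q^6;q^6\right)_\infty\sum_{r\in\{0,1\}}\varphi_r\,y^r\,{}_2\phi_1\left[\begin{matrix}q^{\kappa_r+2},q^{\kappa_r-2}\\ q^{4+4r}\end{matrix};q^6,y^3q^6\right].
\]
\end{proposition}

\begin{proof}
For $M\ge0$ we have $\varphi(q^{2M})=(-q^{1+\nu};q)_\infty(q^2;q^2)_\infty u_M$. By \eqref{E:BJMrec}, the equation
\[
\left(1-y^3\right)\left(1-y^3q^{4\nu-2}\right)\varphi(y)=\left(1+q^2-y^3q^{2\nu-5}\left(1+q^4\right)\right)\varphi\left(yq^{-2}\right)-q^2\varphi\left(yq^{-4}\right)
\]
holds at $y=q^{2M}$ for all $M\ge2$. These points accumulate at $0$ and both sides are entire, so the equation holds for all $y$.

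Set $\psi(y):=\varphi(y)/(y^3q^6;q^6)_\infty=:\sum_{n\ge0}\psi_ny^n$. Dividing the equation by $(y^3;q^6)_\infty$ gives, near $y=0$,
\[
\left(1-y^3q^{4\nu-2}\right)\psi(y)=\left(1+q^2-y^3q^{2\nu-5}\left(1+q^4\right)\right)\psi\left(yq^{-2}\right)-q^2\left(1-y^3q^{-6}\right)\psi\left(yq^{-4}\right).
\]
We compare coefficients of $y^n$ and multiply by $q^{4n-2}$. With $\psi_n:=0$ for $n<0$, this yields
\[
\left(1-q^{2n}\right)\left(1-q^{2n-2}\right)\psi_n=q^6\left(1-q^{2n+2\nu-3}\right)\left(1-q^{2n+2\nu-7}\right)\psi_{n-3}.
\]
The case $n=2$ shows that $\psi_2=0$, and hence $\psi_n=0$ whenever $n\equiv2\pmod 3$. For $r\in\{0,1\}$ we have $\psi_r=\varphi_r$, and iteration gives
\[
\psi_{3m+r}=\varphi_r\,\frac{(q^{\kappa_r+2},q^{\kappa_r-2};q^6)_m}{(q^6,q^{4+4r};q^6)_m}\,q^{6m}.\qedhere
\]
\end{proof}

\subsection{Evaluation of the bilateral sums}

\begin{proof}[Proof of Theorem \ref{T:bilateral}]
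Fix $r\in\{0,1\}$. Let $f_m$ be as in Proposition \ref{P:borel}, with base $q^6$ and $(\alpha,\beta,\gamma)=(q^{\kappa_r+2},q^{\kappa_r-2},q^{4+4r})$. Proposition \ref{P:cubic} says that
\[
\varphi_{3m+r}=(-1)^mq^{3m^2+3m}f_m\varphi_r .
\]
We take $T=-q^{3-\kappa_r}$, so that $\alpha T=-q^5$ and $\beta T=-q$. For both values of $\nu$, the numbers $\alpha$ and $\gamma/\beta$ are $q^{3+4r}$ and $q^5$ in some order. Proposition \ref{P:borel} therefore gives the absolutely convergent evaluation
\begin{equation}\label{E:Cr}
\sum_{m\ge0}\varphi_{3m+r}\,q^{-3m^2-\kappa_rm}=\varphi_rC_r,\qquad
C_r:=\frac1{(-q^5;q^6)_\infty}\,{}_2\phi_1\left[\begin{matrix}q^{3+4r},q^5\\ q^{4+4r}\end{matrix};q^6,-q\right].
\end{equation}
By \eqref{E:BD},
\[
C_r=\frac{(-q^6;q^6)_\infty(q^{5+4r},q^{9+4r};q^{12})_\infty}{\theta(-q;q^6)\,(q^{4+4r};q^6)_\infty},
\]
which we rewrite as
\begin{equation}\label{E:C01}
C_0=\frac{(q^2;q^2)_\infty}{(q^6;q^6)_\infty}EP_{10},\qquad C_1=(1+q)\frac{(q^2;q^2)_\infty}{(q^6;q^6)_\infty}EP_{11}.
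\end{equation}

Next we expand $\varphi$ as a power series in \eqref{E:Hphi}. Only the coefficients $\varphi_{3m+r}$ with $r\in\{0,1\}$ occur. With $n:=M+m$, the general term is
\[
\varphi_{3m+r}\,a^{3M+3m+r}q^{3M^2+(\kappa_r+6m)M}=\left(a^{3n+r}q^{3n^2+\kappa_rn}\right)\left(\varphi_{3m+r}\,q^{-3m^2-\kappa_rm}\right).
\]
For each $r$ the double series is thus a product of two absolutely convergent series, which justifies the rearrangement. By \eqref{E:jtp} and \eqref{E:Cr},
\[
\widehat H_\ell(a)=\frac{(q^6;q^6)_\infty}{(q^2;q^2)_\infty}\sum_{r\in\{0,1\}}\varphi_rC_r\,a^r\,\theta\left(-a^3q^{3+\kappa_r};q^6\right).
\]
Inserting $\varphi_0$, \eqref{E:phi1}, and \eqref{E:C01}, we arrive at
\begin{align*}
\widehat H_{10}(a)&=E\Big((-q^3;q^3)_\infty P_{10}\,\theta(-a^3q^4;q^6)+aq(-q;q^3)_\infty P_{11}\,\theta(-a^3q^6;q^6)\Big),\\
\widehat H_{11}(a)&=E\Big((-q^2;q^3)_\infty P_{10}\,\theta(-a^3q^6;q^6)-aq^2(-q^3;q^3)_\infty P_{11}\,\theta(-a^3q^8;q^6)\Big).
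\end{align*}
These are the stated formulas, since $(-x;q^3)_\infty=(x^2;q^6)_\infty/(x;q^3)_\infty$ implies that
\[
(-q^3;q^3)_\infty=\frac1{\theta(q^3;q^{12})},\quad
(-q;q^3)_\infty P_{11}=\frac{P_{10}}{\theta(q^5;q^{12})},\quad
(-q^2;q^3)_\infty P_{10}=\frac{P_{11}}{\theta(q;q^{12})}.\qedhere
\]
\end{proof}

\subsection{The case $a=1$}\label{S:a=1}
Let $X:=\theta(-q;q^6)\theta(q^2;q^6)$ and $Y:=\theta(q;q^6)\theta(-q^2;q^6)$. Taking base $q^6$ and $(x,y)=(q,q^2)$ in \eqref{E:entry29} gives
\[
X+Y=\theta(-1;q^6)\theta(q^3;q^{12})\theta(q^5;q^{12}),\qquad X-Y=q\,\theta(-1;q^6)\theta(q;q^{12})\theta(q^3;q^{12}).
\]
We also have $(q;q^2)_\infty=\theta(q;q^6)\theta(q^3;q^{12})$ and $\theta(q;q^6)=\theta(q;q^{12})\theta(q^5;q^{12})$, as well as $\theta(-q^4;q^6)=q^2\theta(-q^8;q^6)=\theta(-q^2;q^6)$. Theorem \ref{T:bilateral} at $a=1$ therefore reads
\[
H_{10}(1)=P_{10}\,\frac{Y+(X-Y)}X=P_{10},\qquad H_{11}(1)=P_{11}\,\frac{(X+Y)-Y}X=P_{11}.
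\]

\section{Concluding Remarks}\label{S:Conc}

Ideally, every Kanade--Russell identity modulo $12$ would belong to an infinite family of partition identities. We have shown this for five of the seven identities of \cite{BJM}, using weighted partitions for three of them. For $H_{10}$ and $H_{11}$ our extension is analytic only. Its right-hand side is in general a sum of two products, and we have no partition statistic that corresponds to $a$. We also have no analogous extension of the four identities first proved by Rosengren.

Condition (D2) reduces to finitely many forbidden patterns for $d\le3$, but not for $d\ge4$. To see this, take the parts $1,5,\dots,4h-3$ three times each, followed by the part $6h$. This partition violates (D2) only through its first and last parts, and $h$ is arbitrary. It would be interesting to know whether the products \eqref{E:mod4d} have other sum sides that extend Identities 5 and 5a and involve only parts at a bounded distance.

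\end{document}
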